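\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Leg}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\into}{\mathbin{\lrcorner}}

\title[A short proof of Hamiltonian scattering rigidity]
{A short proof of scattering rigidity\\ for Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eptaminitakis and Stefanov proved that local lens data determine a positive
homogeneous Hamiltonian up to a homogeneous canonical transformation fixing the
boundary in a suitable sense. We give a short proof of their theorem which needs
no Jacobian computation, no normal form, and no contact geometry. Under the map
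that matches corresponding rays, the two symplectic forms differ by a closed form
which is annihilated by the Hamiltonian field and is zero where the rays enter.
Such a form vanishes. The same argument proves their rigidity theorems at zero
energy and for Finsler metrics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the recovery of a Hamiltonian $H(x,\xi)$, homogeneous of
degree two in $\xi$, from the way its rays cross a manifold with boundary $M$.
For each ray in an open family one records the travel time and the tangential
parts of the covectors at entry and exit. The main theorem of Eptaminitakis and
Stefanov \cite[Theorem~2.1]{ES} states that two positive Hamiltonians with the
same such data are related, on the cone swept out by the rays, by a homogeneous
canonical transformation $\kappa$ preserving tangential covectors at the
boundary. We reprove it under the same hypotheses.

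There is only one candidate for $\kappa$: follow a ray of the first system back
to the boundary, and then follow the corresponding ray of the second system
forward for the same time. For Riemannian metrics this construction appears, for
example, in \cite{Vargo}. The issue is to show that $\kappa$ is canonical. In
\cite{ES} this is done by putting each Hamiltonian in a normal form. The authors
build a flow chart from boundary coordinates, compute its $2n\times 2n$ Jacobian
at the boundary by implicit differentiation, check that this matrix is
symplectic, and transport the conclusion by the Hamiltonian flow. They also
outline an alternative \cite[Remark~2.3]{ES}: find the normal form of the contact
form on the unit cosphere bundle, obtain a contact map, and lift it to the cone.
They set that route aside because it has no evident counterpart at zero energy.

We compare the two systems directly and put neither in a normal form. The
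two-form $\kappa^*\tilde\sigma-\sigma$, where $\sigma$ and $\tilde\sigma$ are the
symplectic forms, is closed. The Hamiltonian field annihilates it because
$\kappa$ preserves time and energy. It is zero on the entry face because $\kappa$
preserves tangential covectors. A closed form with no $\dd t$ terms does not
depend on $t$, so this form vanishes. From symplectic geometry, the argument uses
only the formula $\sigma=\dd\xi\wedge\dd x$ and the definition of a Hamiltonian
field. Working with $\sqrt{2H}$ in place of $H$ also makes the homogeneity of
$\kappa$ automatic, with no rescaling of time.

This verification uses neither positivity nor homogeneity, and so it also gives
the zero energy theorem \cite[Theorem~4.1]{ES}. The proof in \cite{ES} extends a
rescaled Hamiltonian off the null cone and reuses the chart at nearby energies.
Ours stays on the null cone. The Finsler inverse theorem
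\cite[Theorem~5.1(b)]{ES} follows in a few lines as well. For earlier work on
Finsler lens maps as symplectic maps, see \cite{BI}.

The theorems and the map $\kappa$ are due to \cite{ES}. The principle behind
Lemma~\ref{lem}(b) is classical and belongs to the theory of integral invariants
of Poincar\'e and Cartan \cite{Cartan}. Its closest use that we know in an inverse
problem is by Katz \cite[Section~4]{Katz}, who shows that contact structures
sharing a traversing Reeb field agree if they agree along the boundary. Our
contribution is the simplification obtained by applying the principle to the
difference of the symplectic forms. No result of \cite{ES} is used.

Section~\ref{sec:pos} contains the complete proof of the main theorem.
Sections~\ref{sec:zero} and~\ref{sec:finsler} treat zero energy and Finsler
metrics.

\section{Positive energy levels. Recovery from the lens data}\label{sec:pos}

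\subsection{Preliminaries}
Let $M$ be a smooth manifold with boundary, of dimension $n\ge2$. For
$z=(x,\xi)\in T^*M$ and $\lambda>0$ we write $\lambda z=(x,\lambda\xi)$.
Homogeneity always refers to this action. Put $\sigma=\dd\xi\wedge\dd x$. The
Hamiltonian field $X_f=f_\xi\cdot\partial_x-f_x\cdot\partial_\xi$ of a function
$f$ is characterized by
\begin{equation}\label{ham}
X_f\into\sigma=-\dd f .
\end{equation}
In particular, $f$ is constant along its integral curves.

Let $r\colon T^*M|_{\partial M}\to T^*\partial M$ be the restriction of covectors
to $T\partial M$ (denoted $\iota^*$ in \cite{ES}), and let $\sigma'$ be the
symplectic form of $T^*\partial M$. If $\partial M=\{x^n=0\}$ locally, then $r$
forgets $\xi_n$, and the term $\dd\xi_n\wedge\dd x^n$ pulls back to zero over the
boundary. Hence
\begin{equation}\label{bdry}
\text{the pull-back of $\sigma$ to $T^*M|_{\partial M}$ equals $r^*\sigma'$.}
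\end{equation}

We need one standard lemma about vector fields, which we prove for completeness.

\begin{lemma}\label{lem}
Let $X$ be a smooth vector field on a manifold with boundary $Z$, and let
$W\subset\partial Z$ be open. Assume that the integral curve $t\mapsto\Psi(t,z)$
starting at each $z\in W$ enters $Z$ transversally and first returns to
$\partial Z$ at a finite time $\tau(z)>0$, again transversally.
\begin{enumerate}
\item[(a)] The function $\tau$ is smooth, and $\Psi$ is a diffeomorphism from
$\{(t,z): z\in W,\ 0\le t\le\tau(z)\}$ onto an open subset $\Gamma$ of $Z$.
\item[(b)] If $\omega$ is a closed two-form on $\Gamma$ such that
$X\into\omega=0$ and the pull-back of $\omega$ to $W$ is zero, then $\omega=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend $X$ slightly past $\partial Z$ and let $\varphi^t$ be its flow.
Transversality at both ends and the implicit function theorem show that $\tau$ is
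smooth. The map $\Psi$ is injective, since following the flow backward from
$\Psi(t,z)$ to the point of entry recovers $t$ and $z$. Its differential
\begin{equation}\label{dpsi}
a\,\partial_t+v\longmapsto \dd\varphi^t(aX+v),\qquad a\in\R,\quad v\in T_zW,
\end{equation}
is invertible because $X$ is transversal to $W$. As $\Psi$ sends boundary to
boundary and interior to interior, the inverse function theorem gives (a).

(b) Use $t$ and local coordinates $y$ on $W$ as coordinates on $\Gamma$, so that
$X=\partial_t$. Since $X\into\omega=0$, we have
$\omega=\sum_{i<j}\omega_{ij}(t,y)\,\dd y^i\wedge\dd y^j$. The coefficient of
$\dd t\wedge\dd y^i\wedge\dd y^j$ in $\dd\omega=0$ is $\partial_t\omega_{ij}$.
Thus $\omega_{ij}(t,y)=\omega_{ij}(0,y)=0$.
\end{proof}

\subsection{The lens data}\label{sec:data}
Let $H\in C^\infty(T^*M\setminus0)$ be positive and homogeneous of degree two,
and let $S^*M=\{H=1/2\}$. A covector over $\partial M$ is \emph{incoming} if
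$H_\xi$ points strictly into $M$. Fix disjoint open sets
$U,V\subset\partial M$, an open set $\U\subset T^*U$, and a smooth map
\[
\zeta\colon\U\to S^*M|_U,\qquad r\circ\zeta=\mathrm{Id},
\]
whose values are incoming. In \cite{ES}, $\zeta$ is the branch through a given
incoming unit covector supplied by the implicit function theorem.

For $w\in\U$, let $\gamma_w$ be the integral curve of $X_H$ with
$\gamma_w(0)=\zeta(w)$. We assume that it first returns to the boundary at a time
$\ell(w)>0$, transversally and over $V$; see also Remark~\ref{rem:graze}. Then
$\ell$ is the \emph{travel time}, and
\[
S(w)=r\big(\gamma_w(\ell(w))\big)
\]
is the \emph{scattering relation}. The rays sweep out the cone
\[
\Gamma=\{\lambda\gamma_w(t):\ w\in\U,\ 0\le t\le\ell(w),\ \lambda>0\}.
\]
Its parts $\Gamma_U$ and $\Gamma_V$ over $U$ and $V$ consist of the points with
$t=0$ and $t=\ell(w)$, respectively.

Let $(\tilde M,\tilde H,\tilde\zeta)$ be a second such system, with
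$\partial\tilde M=\partial M$ and the same $U$, $V$, $\U$. Its objects carry
tildes, except that both restriction maps are called $r$. We do not assume that
$H$ and $\tilde H$ agree over the boundary, nor that they are convex, even, or
free of conjugate points.

\subsection{The rigidity theorem}

\begin{theorem}[rigidity at positive energy, {\cite[Theorem~2.1]{ES}}]
\label{thm:pos}
Suppose that $S=\tilde S$ and $\ell=\tilde\ell$ on $\U$. Then there is a
homogeneous diffeomorphism $\kappa\colon\Gamma\to\tilde\Gamma$ with
$\kappa^*\tilde\sigma=\sigma$, $\tilde H\circ\kappa=H$, and
\begin{equation}\label{bc}
\kappa(\Gamma_U)=\tilde\Gamma_U,\qquad
\kappa(\Gamma_V)=\tilde\Gamma_V,\qquad
r\circ\kappa=r\ \text{ on }\Gamma_U\cup\Gamma_V .
\end{equation}
\end{theorem}

\begin{proof}
Put $p=\sqrt{2H}$. Then $X_p=X_H$ on $S^*M$. Since $p$ has degree one, the
equations $\dot x=p_\xi$, $\dot\xi=-p_x$ are unchanged by $\xi\mapsto\lambda\xi$.
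So $t\mapsto\lambda\gamma_w(t)$ is an integral curve of $X_p$, and $p=\lambda$ on
it. The map $(w,\lambda)\mapsto\lambda\zeta(w)$ has the smooth left inverse
$z\mapsto(r(z)/p(z),p(z))$, so by equality of dimensions it is a diffeomorphism
onto the open subset $\Gamma_U$ of $\partial(T^*M\setminus0)$. By
Lemma~\ref{lem}(a), the triples $(t,w,\lambda)$ parametrize $\Gamma$
diffeomorphically. The same triples parametrize $\tilde\Gamma$, because
$\ell=\tilde\ell$. Therefore
\begin{equation}\label{kappa}
\kappa\big(\lambda\gamma_w(t)\big)=\lambda\tilde\gamma_w(t)
\end{equation}
defines a homogeneous diffeomorphism with $\tilde p\circ\kappa=p$ and
$\kappa_*X_p=X_{\tilde p}$. Both $\lambda\gamma_w(t)$ and
$\lambda\tilde\gamma_w(t)$ restrict to $\lambda w$ at $t=0$, and to
$\lambda S(w)=\lambda\tilde S(w)$ at $t=\ell(w)$. This gives \eqref{bc}.

Now let $\omega=\kappa^*\tilde\sigma-\sigma$, a closed form. By \eqref{ham},
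\[
X_p\into\omega=\kappa^*(X_{\tilde p}\into\tilde\sigma)-X_p\into\sigma
=-\dd(\tilde p\circ\kappa)+\dd p=0 .
\]
By \eqref{bdry} and \eqref{bc}, the pull-back of $\omega$ to $\Gamma_U$ is
$(r\circ\kappa)^*\sigma'-r^*\sigma'=0$. Lemma~\ref{lem}(b) gives $\omega=0$.
\end{proof}

\begin{remark}\label{rem:graze}
In \cite{ES}, $\ell(w)$ is described as the time of first arrival at $V$. This is
no more general than our assumption, because rays of an open family that stay in
$M$ cannot touch the boundary on the way. Indeed, \eqref{dpsi} shows that the
points $\lambda\gamma_w(t)$ with $0<t<\ell(w)$ form an open set in an extension
of $T^*M$. Such a set, being contained in $T^*M$, contains no boundary point.
\end{remark}

\begin{remark}
The converse holds, and $\kappa$ is unique. Any $\kappa$ with the properties in
the theorem carries $X_H$ to $X_{\tilde H}$ by \eqref{ham}, and $\zeta(w)$ to
$\tilde\zeta(w)$ by \eqref{bc}. So $\kappa\circ\gamma_w$ is an integral curve of
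$X_{\tilde H}$ from $\tilde\zeta(w)$ to $\tilde\Gamma_V$, that is, it is
$\tilde\gamma_w$. This forces \eqref{kappa}, $\ell=\tilde\ell$, and $S=\tilde S$.
\end{remark}

\begin{remark}
Homogeneity plays no part in showing that $\kappa$ is canonical. Let $H$ and
$\tilde H$ be any smooth Hamiltonians whose fields satisfy the hypothesis of
Lemma~\ref{lem} on sets $W$ and $\tilde W$. Let $b\colon W\to\tilde W$ be a
diffeomorphism with $r\circ b=r$, $\tilde H\circ b=H$, and
$\tilde\tau\circ b=\tau$. Then $\Psi(t,z)\mapsto\tilde\Psi(t,b(z))$ is canonical,
by the last paragraph of the proof with $H$ in place of $p$.
\end{remark}

\section{Zero energy level: Recovery from the scattering relation}\label{sec:zero}

\subsection{Setup}
Now let $H\in C^\infty(T^*M\setminus0)$ be real and homogeneous of degree two,
with $\dd H\ne0$ on $\{H=0\}$. Let $\U\subset T^*U$ be open and conic, and let
$\zeta\colon\U\to\{H=0\}$ be a smooth homogeneous right inverse of $r$ with
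incoming values. Define $\gamma_w$, $\ell$, and the scattering relation, now
called $S_0$, as in Section~\ref{sec:data}. We again assume that each ray meets
the boundary only at its two ends, transversally, and leaves over $V$. Let
$\Gamma_0$ be the union of the rays $\gamma_w$.

Remove from $\{H=0\}$ the boundary points at which $X_H$ is tangent to the
boundary. What remains is a manifold with boundary $Z$, and $\zeta$ embeds $\U$
as an open subset of $\partial Z$, since both have dimension $2n-2$. By
Lemma~\ref{lem}(a), $\Gamma_0$ is a hypersurface parametrized by $(t,w)$. Let
$\sigma_0$ be the pull-back of $\sigma$ to it. A symplectic form restricted to a
hyperplane has a one-dimensional kernel, so \eqref{ham} gives
\begin{equation}\label{ker}
\ker\sigma_0=\R X_H .
\end{equation}

Let $\mu\in C^\infty(\Gamma_0)$ be positive and homogeneous of degree zero. For
any extension of $\mu$ we have $X_{\mu H}=\mu X_H$ on $\Gamma_0$. The integral
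curve $\gamma^\mu_w$ of this field from $\zeta(w)$ is a reparametrization of
$\gamma_w$, with travel time
\begin{equation}\label{time}
\ell^\mu(w)=\int_0^{\ell(w)}\frac{\dd t}{\mu(\gamma_w(t))}.
\end{equation}
Since $\mu H_\xi$ and $\mu H_x$ have degrees one and two, substitution in
Hamilton's equations gives
\begin{equation}\label{scale}
\gamma^\mu_{\lambda w}(t)=\lambda\gamma^\mu_w(\lambda t),\qquad
\ell^\mu(\lambda w)=\ell^\mu(w)/\lambda .
\end{equation}
This includes the case $\mu=1$, which shows that $\Gamma_0$ is conic.

\subsection{The rigidity theorem}
Consider a second system with the same boundary and the same $U$, $V$, $\U$. In
this section, \eqref{bc} refers to the parts of $\Gamma_0$ and $\tilde\Gamma_0$
over $U$ and $V$. Note that \eqref{bc} implies $\kappa\circ\zeta=\tilde\zeta$.

\begin{theorem}[rigidity at zero energy, {\cite[Theorem~4.1]{ES}}]\
\begin{enumerate}
\item[(a)] If a homogeneous diffeomorphism
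$\kappa\colon\Gamma_0\to\tilde\Gamma_0$ satisfies \eqref{bc} and
$\kappa^*\tilde\sigma_0=\sigma_0$, then $S_0=\tilde S_0$ on $\U$.
\item[(b)] If $S_0=\tilde S_0$ on $\U$, then there is a positive
$\mu\in C^\infty(\Gamma_0)$, homogeneous of degree zero, with
$\ell^\mu=\tilde\ell$. For two such functions $\mu$ and $\mu'$, the integral of
$1/\mu-1/\mu'$ along each $\gamma_w$ is zero. For each such $\mu$, there is
exactly one homogeneous diffeomorphism $\kappa\colon\Gamma_0\to\tilde\Gamma_0$
which satisfies \eqref{bc} and $\kappa^*\tilde\sigma_0=\sigma_0$ and conjugates
the flows of $\mu H$ and $\tilde H$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{ker}, $\kappa$ maps each ray into a ray. As
$\kappa\circ\zeta=\tilde\zeta$, it maps $\gamma_w$ into $\tilde\gamma_w$. By
\eqref{bc}, it maps the endpoint of $\gamma_w$ to the only point of
$\tilde\gamma_w$ over $V$, and these two covectors have the same restriction.

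(b) Set $\mu=\ell(w)/\tilde\ell(w)$ along $\gamma_w$. This function is smooth by
Lemma~\ref{lem}(a) and has degree zero by \eqref{scale}. Formula \eqref{time}
gives both $\ell^\mu=\tilde\ell$ and the claim about $\mu'$.

Given any such $\mu$, a conjugacy with $\kappa\circ\zeta=\tilde\zeta$ must be
\[
\kappa\big(\gamma^\mu_w(t)\big)=\tilde\gamma_w(t),\qquad 0\le t\le\tilde\ell(w).
\]
This formula does define a diffeomorphism, by Lemma~\ref{lem}(a) for $\mu X_H$ on
$\Gamma_0$ and for $X_{\tilde H}$ on $\tilde\Gamma_0$. It is homogeneous by
\eqref{scale}, and it satisfies \eqref{bc} because $S_0=\tilde S_0$. The closed
form $\kappa^*\tilde\sigma_0-\sigma_0$ is annihilated by $X_H$ by \eqref{ker},
and its pull-back to $\zeta(\U)$ is zero by \eqref{bdry}. It vanishes by
Lemma~\ref{lem}(b).
\end{proof}

\section{Lens rigidity of Finsler metrics}\label{sec:finsler}

Let $F$ be a Finsler metric on $M$, not necessarily reversible. We use the
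following standard facts, see \cite[Section~14.8]{BCS} and
\cite[Chapter~20]{CdS}. The Legendre transform
$\Leg_F(x,v)=(x,\partial_v\frac12F^2)$ is a homogeneous diffeomorphism from
$TM\setminus0$ to $T^*M\setminus0$. The Hamiltonian
$H=\frac12F^2\circ\Leg_F^{-1}$ is strictly convex in the fibers, and $\Leg_F$
carries the geodesic flow to the flow of $X_H$.

Let $\mathsf U$ be an open set of inward pointing unit vectors over $\partial M$.
Assume that the geodesic $c_v$ with initial velocity $v\in\mathsf U$ first
returns to the boundary at a time $\ell(v)$, transversally. Put
$\mathsf S(v)=\dot c_v(\ell(v))$, and let $\mathcal G$ be the set of all
$\lambda\dot c_v(t)$ with $v\in\mathsf U$, $0\le t\le\ell(v)$, $\lambda>0$. Let
$(\tilde M,\tilde F)$ be a second such manifold with the same boundary. We
identify $TM|_{\partial M}$ with $T\tilde M|_{\partial M}$ by a bundle
isomorphism that is the identity on $T\partial M$.

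\begin{theorem}[Finsler rigidity, {\cite[Theorem~5.1(b)]{ES}}]
Suppose that $F=\tilde F$ over $\partial M$, and that
$\mathsf S=\tilde{\mathsf S}$ and $\ell=\tilde\ell$ on $\mathsf U$. Then there is
a homogeneous canonical transformation
$\kappa\colon\Leg_F(\mathcal G)\to\Leg_{\tilde F}(\tilde{\mathcal G})$, equal to
the identity over $\partial M$, with $H\circ\kappa^{-1}=\tilde H$. In particular,
$H\circ\kappa^{-1}$ is strictly convex, and
$\phi=\Leg_{\tilde F}^{-1}\circ\kappa\circ\Leg_F$ satisfies
$\tilde F\circ\phi=F$ on $\mathcal G$ and is the identity over $\partial M$.
\end{theorem}

\begin{proof}
Over the boundary, $\Leg_F=\Leg_{\tilde F}$. Hence the unit rays
$\gamma_v=\Leg_F\circ\dot c_v$ and
$\tilde\gamma_v=\Leg_{\tilde F}\circ\dot{\tilde c}_v$ have the same initial
point, endpoint, and travel time. The map $(v,\lambda)\mapsto\lambda\gamma_v(0)$
is a diffeomorphism onto an open subset of $\partial(T^*M\setminus0)$. So, as in
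the proof of Theorem~\ref{thm:pos}, formula \eqref{kappa} with $v$ in place of
$w$ defines a homogeneous diffeomorphism with $\tilde p\circ\kappa=p$ and
$\kappa_*X_p=X_{\tilde p}$. It is the identity over the boundary, so
$r\circ\kappa=r$ there. The last paragraph of that proof shows that $\kappa$ is
canonical.
\end{proof}

\end{document}
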